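\documentclass[12pt,british]{article}

\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\torus}{\mathbb{T}^2}
\newcommand{\klein}{\mathbb{K}^2}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\rtwo}{\mathbb{R}^2}

\begin{document}

\title{The Borsuk-Ulam property for selfmaps of the torus\\ and the Klein bottle via winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be the torus or the Klein bottle, equipped with a free involution $\tau$. A homotopy class of selfmaps of $M$ has the \emph{Borsuk-Ulam property} if each of its members takes the same value at the two points of some orbit of $\tau$. Gon\c{c}alves, Guaschi and Laass determined these classes by solving equations in the $2$-string braid groups of $M$. We give a short, elementary proof of their three theorems by lifting maps to the plane. For the classes that have the property, the obstruction is the parity of a winding number. For all the others, we write down a representative that is injective on every orbit.
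\end{abstract}

\section{Introduction}\label{introduction}

The Borsuk-Ulam theorem~\cite{Borsuk} asserts that every continuous map from $\mathbb{S}^n$ to $\mathbb{R}^n$ identifies some pair of antipodal points. The same question may be asked for any space $M$ with a free involution $\tau$ and any target $N$. Let us say that a map $f\colon M\to N$ \emph{collapses an orbit} if $f(\tau(p))=f(p)$ for some $p\in M$. For closed surfaces $M$, the cases in which every map collapses an orbit were determined by Gon\c{c}alves~\cite{Gon} when $N=\rtwo$, and by Gon\c{c}alves and Guaschi~\cite{GonGua} when $N$ is a closed surface.

In general, the answer varies with the homotopy class of the map. Following Gon\c{c}alves, Guaschi and Laass~\cite{GGL}, we say that $\beta\in[M,N]$ has the \emph{Borsuk-Ulam property with respect to $\tau$} if every map belonging to $\beta$ collapses an orbit. These authors found all such classes when $M=N$ is the torus $\torus$ or the Klein bottle $\klein$. Our purpose is to give a simpler proof of their classification, which consists of the following three theorems.

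\begin{theorem}\label{th1}
No class in $[\torus,\torus]$ has the Borsuk-Ulam property with respect to an orientation-preserving free involution of $\torus$.
\end{theorem}

If $\tau$ is an orientation-reversing free involution of $\torus$, Proposition~\ref{normal} below shows that $\pi_1(\torus)$ has a basis $(e_-,e_+)$, unique up to signs, for which $\tau_\#(e_\pm)=\pm e_\pm$.

\begin{theorem}\label{th2}
Let $\tau$ be an orientation-reversing free involution of $\torus$, let $\beta\in[\torus,\torus]$, and let $(\beta_{i,j})$ be the matrix of the induced endomorphism $\beta_\#$ of $\pi_1(\torus)$ in the basis $(e_-,e_+)$. The following are equivalent:
\begin{enumerate}
\item $\beta$ has the Borsuk-Ulam property with respect to $\tau$.
\item the column $(\beta_{1,1},\beta_{2,1})$ is non-zero, and the column $(\beta_{1,2},\beta_{2,2})$ has even entries. In other words, $\beta_\#(e_-)\neq 0$ and $\beta_\#(e_+)$ is divisible by $2$.
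\end{enumerate}
\end{theorem}

\begin{theorem}\label{th3}
For any free involution of $\klein$, the classes in $[\klein,\klein]$ that have the Borsuk-Ulam property are exactly those that lift to the orientable double covering $\torus\to\klein$.
\end{theorem}

The proof in~\cite{GGL} translates the problem into equations in the $2$-string braid groups of $\torus$ and $\klein$. It requires presentations of these groups, formulae for the conjugation action of the Artin generator, and a cancellation argument for palindromes in a free group. Braid groups have remained the main tool in the later work on maps from $\torus$ to $\klein$~\cite{GGL1,GGL2} and on torus bundles~\cite{GLS}. A different approach is due to de Melo and Vendr\'uscolo~\cite{MV}, who computed the Nielsen-Borsuk-Ulam number of~\cite{CV} for tori of dimension at most three. Their coincidence index calculation gives another route to the implication $2\Rightarrow 1$ of Theorem~\ref{th2}, but they quote Theorem~\ref{th1} and the converse implication, and do not treat the Klein bottle.

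We use only the classification of closed surfaces, covering spaces and the winding number. If a map in one of the classes singled out by Theorems~\ref{th2} and~\ref{th3} collapsed no orbit, its lift to the plane would yield a family of loops with the same odd winding number. On the torus these loops move off to infinity, and on the Klein bottle one is the reverse of another, so in both cases that number is zero. In the remaining classes, an affine map plus a small trigonometric term collapses no orbit.

Several of the ingredients are known. Sinusoidal perturbations of linear maps are used for the same purpose throughout~\cite{MV}, which is the closest precedent for our constructions. Lemma~\ref{winding} is a form of Borsuk's theorem that an odd selfmap of the circle has odd degree. Proposition~\ref{normal} is in~\cite{GGL}, where it is derived from~\cite{GonGua}. Proposition~\ref{klein_yes} is deduced in~\cite{GGL} from~\cite[Proposition~10]{GonGua}, and the description of the endomorphisms of $\pi_1(\klein)$ is in~\cite[Lemma~3.1]{GonKel}. We prove all of these facts directly.

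The rest of the paper has three sections. In Section~\ref{prelim}, we put the involutions in normal form and prove two lemmas about the plane. Theorems~\ref{th1} and~\ref{th2} are proved in Section~\ref{sec_torus}, and Theorem~\ref{th3} in Section~\ref{sec_klein}.

\section{Preliminaries}\label{prelim}

All maps are continuous. Let $a(x,y)=(x+1,y)$ and $b(x,y)=(\pm x,y+1)$. The group $\Gamma=\langle a,b\rangle$ consists of the transformations
\begin{equation}\label{elements}
a^mb^n(x,y)=\bigl((\pm1)^nx+m,\;y+n\bigr),\qquad m,n\in\z,
\end{equation}
and $\rtwo/\Gamma$ is $\torus$ for the sign $+$ and $\klein$ for the sign $-$. We consider three free involutions, each induced by a transformation $t$ of the plane such that $t^2=a$:
\begin{center}
\begin{tabular}{ll}
$\tau_1$ on $\torus$ and $\tau_3$ on $\klein$, & induced by $t(x,y)=(x+\frac12,\,y)$;\\[3pt]
$\tau_2$ on $\torus$, & induced by $t(x,y)=(x+\frac12,\,-y)$.
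\end{tabular}
\end{center}

\begin{proposition}\label{normal}
Every free involution $\tau$ of $M\in\{\torus,\klein\}$ is conjugate by a homeomorphism to $\tau_1$, $\tau_2$ or $\tau_3$.
\end{proposition}

\begin{proof}
The orbit space is a closed surface of Euler characteristic zero, so we may identify it with $\rtwo/\Gamma$ for one of the two signs. Then $M=\rtwo/\ker\theta$ for some surjective homomorphism $\theta\colon\Gamma\to\z_2$, and $\tau$ is induced by any element outside $\ker\theta$.

If $\theta(a)=0$, then $\ker\theta=\langle a,b^2\rangle$ and $\tau$ is induced by $b$. In the coordinates $(y/2,x)$, this is $\tau_1$ or $\tau_2$.

If $\theta(a)=1$, we may assume that $\theta(b)=0$. Indeed, the coordinates $(x-y,y)$ for the sign $+$, and $(x-\frac12,y)$ for the sign $-$, turn the pair $(a,ab)$ into $(a,b)$. Then $\ker\theta=\langle a^2,b\rangle$ and $\tau$ is induced by $a$. In the coordinates $(x/2,y)$, this is $\tau_1$ or $\tau_3$.
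\end{proof}

If $\tau=H\circ\tau_k\circ H^{-1}$, then $f$ collapses an orbit of $\tau$ if and only if $f\circ H$ collapses an orbit of $\tau_k$. Composing with $H$ does not affect whether a map lifts to the torus, and for $k=2$, $H_\#$ carries the vectors $e_\pm$ of $\tau_2$ to those of $\tau$, up to sign. So it suffices to prove Theorems~\ref{th1},~\ref{th2} and~\ref{th3} for $\tau_1$, $\tau_2$ and $\tau_3$ respectively.

Any selfmap $f$ of $\rtwo/\Gamma$ has a lift $F\colon\rtwo\to\rtwo$, and
\begin{equation}\label{lift}
F\circ\gamma=h(\gamma)\circ F\quad\text{for all }\gamma\in\Gamma,
\end{equation}
where $h\colon\Gamma\to\Gamma$ is the induced endomorphism of the fundamental group. If $F'$ satisfies~(\ref{lift}) with the same $h$, then so does $(1-s)F+sF'$ for all $s\in[0,1]$, because $\Gamma$ acts by affine maps. Hence $F'$ induces a map homotopic to $f$.

The first of our two lemmas will give all the obstructions.

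\begin{lemma}\label{winding}
Let $t(x,y)=(x+\frac12,\pm y)$, and let $F\colon\rtwo\to\rtwo$ satisfy $F\circ a=F+u$ for some $u\in\rtwo$. Suppose that
\[
G=F\circ t-F-\tfrac12u
\]
has no zero. Then the paths $G_y\colon x\mapsto G(x,y)$, $0\le x\le1$, are loops that all have the same winding number about the origin, and this number is odd.
\end{lemma}

\begin{proof}
Since $t^2=a$, we have $G\circ t=(F+u)-F\circ t-\frac12u=-G$. Identify the target with $\mathbb{C}$. As $\rtwo$ is simply connected, $G=|G|e^{\pi i\varphi}$ for some map $\varphi\colon\rtwo\to\mathbb{R}$. The values of the continuous function $\varphi\circ t-\varphi$ are odd integers, so it is equal to an odd constant $d$. Thus $G\circ a=G$ and $\varphi\circ a=\varphi+2d$, which says that each $G_y$ is a loop with winding number $d$.
\end{proof}

The second lemma concerns the small circle $c(x)=\frac18(\sin2\pi x,\cos2\pi x)$, which we shall add to affine maps.

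\begin{lemma}\label{circle}
For all $u\in\z^2$ and $x\in\mathbb{R}$, we have $\frac12u+c(x+\frac12)-c(x)\notin\z^2$.
\end{lemma}

\begin{proof}
This point is $\frac12u-2c(x)$. If it belonged to $\z^2$, then $4c(x)$ would be an integral vector of length $\frac12$.
\end{proof}

\section{Proof of Theorems~\ref{th1} and~\ref{th2}}\label{sec_torus}

Let $\beta\in[\torus,\torus]$, and set $u=\beta_\#(1,0)$ and $v=\beta_\#(0,1)$. By~(\ref{lift}) and the comment after it, the members of $\beta$ are exactly the maps induced by those $F\colon\rtwo\to\rtwo$ for which
\begin{equation}\label{lift_torus}
F(x+1,y)=F(x,y)+u\quad\text{and}\quad F(x,y+1)=F(x,y)+v.
\end{equation}
The induced map collapses an orbit if and only if $F\circ t-F$ takes a value in $\z^2$.

\begin{proof}[Proof of Theorem~\ref{th1}]
The map $F(x,y)=xu+yv+c(x)$ satisfies~(\ref{lift_torus}), and
\[
(F\circ t-F)(x,y)=\tfrac12u+c(x+\tfrac12)-c(x).
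\]
By Lemma~\ref{circle}, this never belongs to $\z^2$.
\end{proof}

For the rest of this section, $t(x,y)=(x+\frac12,-y)$.

\begin{proposition}\label{torus_no}
If $v=0$ or $u\notin2\z^2$, some member of $\beta$ collapses no orbit of $\tau_2$.
\end{proposition}

\begin{proof}
If $v=0$, the proof of Theorem~\ref{th1} applies unchanged, since the map $F$ given there does not depend on $y$. So suppose that $v\neq0$ and $u\notin2\z^2$. Let $w\in\z^2$ be a non-zero vector orthogonal to $v$, and let
\[
F(x,y)=xu+yv+\frac{\sin2\pi y}{8|w|^2}\,w.
\]
Then~(\ref{lift_torus}) holds, and
\[
(F\circ t-F)(x,y)=\tfrac12u-2yv-\frac{\sin2\pi y}{4|w|^2}\,w.
\]
Suppose that this vector belongs to $\z^2$. Its scalar product with $2w$, which is $u\cdot w-\frac12\sin2\pi y$, is then an integer. So $\sin2\pi y=0$ and $2y\in\z$. It follows that $\frac12u\in\z^2$, a contradiction.
\end{proof}

\begin{proposition}\label{torus_yes}
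If $v\neq0$ and $u\in2\z^2$, every member of $\beta$ collapses an orbit of $\tau_2$.
\end{proposition}

\begin{proof}
Suppose that some member does not, and let $F$ be a lift of it. Since $\frac12u\in\z^2$, the map $G$ of Lemma~\ref{winding} has no zero. By~(\ref{lift_torus}), $G(x,y+1)=G(x,y)-2v$, so $G_k=G_0-2kv$ for all $k\in\z$. For large $k$, the loop $G_k$ therefore lies in a half-plane that misses the origin, and its winding number is zero. This contradicts Lemma~\ref{winding}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
For $\tau_2$, we have $e_-=(0,1)$ and $e_+=(1,0)$, so $\beta_\#(e_-)=v$ and $\beta_\#(e_+)=u$. Now apply Propositions~\ref{torus_no} and~\ref{torus_yes}.
\end{proof}

\begin{remark}
The ordered basis $(e_-,e_+)$ is the one used in the proof in~\cite[Section~5]{GGL}, and in~\cite{MV}. With the formula for $\tau_2$ given above, which is also that of~\cite{GGL}, the first column of the matrix is thus the image of the \emph{vertical} loop. The order matters: the map $(x,y)\mapsto(x,0)$ collapses no orbit of $\tau_2$.
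\end{remark}

\section{Proof of Theorem~\ref{th3}}\label{sec_klein}

In this section, $b(x,y)=(-x,y+1)$ and $t(x,y)=(x+\frac12,y)$. Let $f$ be a selfmap of $\klein$, let $F$ and $h$ be as in~(\ref{lift}), and write $h(a)=a^rb^s$ and $h(b)=a^mb^n$. We apply $h$ to the relation $bab^{-1}=a^{-1}$. Comparing the exponents of $b$ gives $s=0$, and comparing those of $a$ then gives $(-1)^nr=-r$. Thus
\begin{equation}\label{endo}
h(a)=a^r\quad\text{and}\quad h(b)=a^mb^n,\quad\text{where $r=0$ if $n$ is even.}
\end{equation}
The orientable double covering corresponds to the subgroup $\langle a,b^2\rangle$, so $f$ lifts to the torus if and only if $n$ is even.

\begin{proposition}\label{klein_no}
If $n$ is odd, $f$ is homotopic to a map that collapses no orbit of $\tau_3$.
\end{proposition}

\begin{proof}
Let $F'(x,y)=(rx+\frac m2,\,ny)+c(x)$. The first coordinate of $c$ is an odd function and the second is an even function, so by~(\ref{elements}), $F'\circ a=a^r\circ F'$ and $F'\circ b=a^mb^n\circ F'$. Hence $F'$ induces a map homotopic to $f$. If this map collapses an orbit, then $F'(t(p))=a^kb^l(F'(p))$ for some $p=(x,y)$ and some $k,l\in\z$. But
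\[
F'(t(p))-F'(p)=\tfrac12(r,0)+c(x+\tfrac12)-c(x).
\]
The second coordinate shows that $|l|\le\frac14$, so $l=0$. The difference is therefore $(k,0)$, which contradicts Lemma~\ref{circle}.
\end{proof}

\begin{proposition}\label{klein_yes}
If $n$ is even, $f$ collapses an orbit of $\tau_3$.
\end{proposition}

\begin{proof}
By~(\ref{endo}), $F(x+1,y)=F(x,y)$ and $F(-x,y+1)=F(x,y)+(m,n)$. If $f$ collapses no orbit, then $G=F\circ t-F$ has no zero, and Lemma~\ref{winding} applies with $u=0$. Now
\[
G(1-x,1)=F(\tfrac32-x,1)-F(1-x,1)=F(x-\tfrac32,0)-F(x-1,0)=G(x,0).
\]
So $G_1$ is the reverse of $G_0$, and their common winding number $d$ satisfies $d=-d$. This is impossible because $d$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
If a class lifts to the torus, then so does each of its members, and they all collapse an orbit by Proposition~\ref{klein_yes}. If it does not lift, Proposition~\ref{klein_no} provides a member that collapses no orbit.
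\end{proof}

\end{document}
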